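\documentclass[reqno]{amsart}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tl}{\widetilde{\lambda}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal smoothing constants for the Dirac equation]
{A short proof of the formula for optimal constants of smoothing estimates for the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C55, 35B65, 35Q41, 42B10}
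\keywords{Dirac equations; smoothing estimates; optimal constants; Foldy--Wouthuysen transformation.}

\begin{document}

\begin{abstract}
Suzuki (2025) found the optimal constant of the smoothing estimate with a radial weight for the free Dirac
equation on $\R^d$, $d\ge2$, and determined when it is attained. We give a short proof of his theorem.
After the Foldy--Wouthuysen transformation, the smoothing functional is a positive combination of two
functionals of Schr\"odinger type, and a brief argument with degrees of spherical harmonics shows that these
are simultaneously diagonal. No inductive construction, adapted basis or eigenvalue computation is needed.
The proof applies to all non-negative Borel weights and smoothing functions, and it describes all extremisers.
\end{abstract}

\maketitle

\section{Introduction}

Smoothing estimates for dispersive equations go back to Kato \cite{Kat1966} and to Kato and Yajima
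\cite{KY1989}. For the free Schr\"odinger equation on $\R^d$, $d\ge2$, they take the form
\begin{equation}\label{eq:Schrodinger}
\int_{\R}\int_{\R^d} w(|x|)\,\bigl|\psi(|D|)e^{it\Delta}u_0(x)\bigr|^2\,dx\,dt\le C\|u_0\|_{L^2}^2 .
\end{equation}
Throughout, the weight $w$ and the smoothing function $\psi$ are Borel functions from $(0,\infty)$ to
$[0,\infty)$, and $\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx$. For
$k\in\N=\{0,1,2,\dots\}$ and $r>0$, put
\begin{equation}\label{eq:lambda}
\lambda_k(r):=\pi\,\psi(r)^2\int_0^\infty \rho\,w(\rho)\,J_{k+d/2-1}(r\rho)^2\,d\rho\in[0,\infty],
\end{equation}
where $J_\nu$ is the Bessel function of the first kind and $0\cdot\infty=0$. The best constant in
\eqref{eq:Schrodinger} was found by Walther.

\begin{theorem}[{\cite[Theorem 4.1]{Wal2002}; see also \cite[Theorem 1.1]{BSS2015}}]\label{thm:Schrodinger}
For sufficiently regular $w$ and $\psi$, the optimal constant in \eqref{eq:Schrodinger} equals
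$\sup_{k\in\N}\esssup_{r>0}\lambda_k(r)$.
\end{theorem}

Bez, Saito and Sugimoto \cite{BSS2015} gave a second expression for the same functions $\lambda_k$, in terms
of the Fourier transform of $w$. We will only need the definition \eqref{eq:lambda}.

We turn to the Dirac equation $i\partial_tu=H_mu$ with mass $m\ge0$. Let $N=2^{\lfloor(d+1)/2\rfloor}$, and
fix Hermitian $N\times N$ matrices $\gamma_1,\dots,\gamma_{d+1}$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I$. The operator $H_m$ acts on $\C^N$-valued functions and has
the symbol
\[
A_m(\xi):=\sum_{j=1}^d\xi_j\gamma_j+m\gamma_{d+1}.
\]
With $\phi_m(r):=(r^2+m^2)^{1/2}$, the estimate under consideration is
\begin{equation}\label{eq:Dirac}
\cQ(u_0):=\int_{\R}\int_{\R^d} w(|x|)\,
\bigl|\phi_m(|D|)^{-1/2}\psi(|D|)e^{-itH_m}u_0(x)\bigr|^2\,dx\,dt
\le C\|u_0\|_{L^2}^2 .
\end{equation}
Let $C_{\mathrm D}\in[0,\infty]$ be its optimal constant. If $C_{\mathrm D}<\infty$, an \emph{extremiser} is
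a non-zero $u_0\in L^2(\R^d,\C^N)$ with $\cQ(u_0)=C_{\mathrm D}\|u_0\|_{L^2}^2$. The meaning of $\cQ$ for
unbounded multipliers is recalled in Section \ref{sec:preliminaries}.

The following theorem is due to Ikoma \cite{Iko2022} for $d=2$, to Ikoma and Suzuki \cite{IkS2025} for $d=3$,
and to Suzuki \cite{Suz2025} in general. Our purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.6]{Suz2025}}]\label{thm:main}
Let $d\ge2$ and $m\ge0$. Define
\[
\tl_k(r):=\lambda_k(r)+\lambda_{k+1}(r)+\frac{m}{\sqrt{r^2+m^2}}\,\bigl|\lambda_k(r)-\lambda_{k+1}(r)\bigr| ,
\]
with $\tl_k(r):=\infty$ if $\lambda_k(r)$ or $\lambda_{k+1}(r)$ is infinite. Then
\[
C_{\mathrm D}=\tl_*:=\sup_{k\in\N}\esssup_{r>0}\tl_k(r).
\]
When this number is finite, \eqref{eq:Dirac} has an extremiser if and only if
$\{r>0:\tl_k(r)=\tl_*\}$ has positive Lebesgue measure for some $k\in\N$.
\end{theorem}

The proof in \cite{Suz2025} builds a sequence of subspaces of $L^2(\S^{d-1},\C^N)$ by one induction, splits
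them under $\gamma_{d+1}$ by another, and assembles a matrix-valued orthonormal basis. It then computes the
operator associated with $\cQ$, using the Fourier transform of $w$ and a delta function. This gives a family
of $2\times2$ matrices, whose largest eigenvalues are the $\tl_k(r)$. The proofs in \cite{Iko2022,IkS2025}
rely on explicit spherical harmonics.

We replace these steps by two observations. Let $\alpha(\xi):=A_0(\xi/|\xi|)$, and let $v$ be the
Foldy--Wouthuysen transform of $\widehat{u_0}$. First, the large and small components of a solution are
pointwise orthogonal, so $\cQ$ is the sum of a Schr\"odinger-type functional of $v$, with coefficient
$1+m/\phi_m$, and one of $\alpha v$, with coefficient $1-m/\phi_m$. Second, the identity $\alpha^2=I$ allows us
to split $v$ into orthogonal pieces $Y$ such that both $Y$ and $\alpha Y$ have a definite angular degree, and
the two degrees differ by one. On such a piece, $\cQ$ is given by the scalar multiplier
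\[
\Bigl(1+\frac m{\phi_m}\Bigr)\lambda_k+\Bigl(1-\frac m{\phi_m}\Bigr)\lambda_l,\qquad |k-l|=1,
\]
and $\tl_k$ is the larger of the multipliers belonging to $(k,k+1)$ and $(k+1,k)$.

\begin{remark}
The ingredients have well-known precedents. The transformation is that of Foldy and Wouthuysen \cite{FW1950}.
Splitting a projected radial potential into a large-component and a small-component term is standard for the
Brown--Ravenhall operator; see Evans, Perry and Siedentop \cite{EPS1996} and Frank, Siedentop and Warzel
\cite{FSW2009}. The decomposition in Lemma \ref{lem:decomposition} is classical in Clifford analysis
\cite{DSS1992} and also appears in \cite{Suz2025}; see Remark \ref{rem:monogenic}. What we contribute is the
way these ideas are combined, which makes $\cQ$ diagonal from the outset, together with a direct proof of that
decomposition. The only results on which we rely are Plancherel's theorem and the textbook facts in
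Theorem \ref{thm:harmonics}.
\end{remark}

\begin{remark}
In \cite{Suz2025}, $w$ and $\psi$ are assumed regular enough to justify a formal computation. No such
assumption is made here. The formula for $C_{\mathrm D}$ is applied to general Borel $w$ and $\psi$ in
\cite{Suz2026}.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:preliminaries} fixes notation and recalls the computation underlying
Theorem \ref{thm:Schrodinger}. Section \ref{sec:harmonics} contains the lemma on spherical harmonics.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

We use polar coordinates $\xi=r\theta$, and regard functions of $r$ as radial functions of $\xi$. As usual,
$\cQ$ is first defined on the dense subspace
\[
\cD:=\bigl\{u_0\in L^2(\R^d,\C^N):\ \phi_m^{-1/2}\psi\,\widehat{u_0}\in L^1(\R^d,\C^N)\bigr\},
\]
where the function in \eqref{eq:Dirac} is an absolutely convergent Fourier integral. Thus $C_{\mathrm D}$ is
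the best constant on $\cD$, and if it is finite, $\cQ$ extends to $L^2$ by continuity. The extension is still
given by the integral in \eqref{eq:Dirac} whenever $\phi_m^{-1/2}\psi\,\widehat{u_0}\in L^2$. To see this,
restrict $\widehat{u_0}$ to $\{|\xi|\le n\}$ and let $n\to\infty$ along a subsequence for which the
corresponding functions of $(x,t)$ converge almost everywhere.

Let $\cH_k\subset L^2(\S^{d-1},\C^N)$ consist of the restrictions of $\C^N$-valued homogeneous harmonic
polynomials of degree $k$, with $\cH_k=\{0\}$ for $k<0$. Let $\Pi_k$ be the orthogonal projection onto
$\cH_k$. It acts componentwise, so it commutes with constant matrices. On functions of $\xi=r\theta$, we let
it act in the variable $\theta$. For the following facts, see \cite[Chapter IV]{SW1971} and
\cite[Chapter 9]{AAR1999}.

\begin{theorem}\label{thm:harmonics}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] $L^2(\S^{d-1},\C^N)$ is the orthogonal sum of the spaces $\cH_k$. The restriction to $\S^{d-1}$ of
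a homogeneous polynomial of degree $n$ lies in $\cH_n\oplus\cH_{n-2}\oplus\cH_{n-4}\oplus\cdots$.
\item[(ii)] For $Y\in\cH_k$, $s>0$ and $\omega\in\S^{d-1}$,
\[
(2\pi)^{-d/2}\int_{\S^{d-1}}e^{is\omega\cdot\theta}Y(\theta)\,d\sigma(\theta)
=i^ks^{1-d/2}J_{k+d/2-1}(s)\,Y(\omega).
\]
\end{enumerate}
\end{theorem}

The next identity involves no gamma matrices. It is Walther's computation \cite{Wal2002} with both signs of
the energy allowed, and it is also the starting point of \cite{Iko2022,IkS2025}. We include its proof.

\begin{proposition}\label{prop:scalar}
Let $g_+,g_-\in L^2(\R^d,\C^N)$ satisfy $\phi_m^{-1/2}\psi\,g_\pm\in L^1$, and let
\[
u(x,t):=(2\pi)^{-d/2}\sum_\pm\int_{\R^d}e^{ix\cdot\xi\mp it\phi_m}\,\phi_m^{-1/2}\psi\,g_\pm\,d\xi .
\]
Then, as an identity in $[0,\infty]$,
\[
\int_\R\int_{\R^d}w(|x|)|u(x,t)|^2\,dx\,dt=2\sum_\pm\sum_{k\in\N}\int_{\R^d}\lambda_k\,|\Pi_kg_\pm|^2\,d\xi .
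\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
Put $G_\pm(x,r):=(2\pi)^{-d/2}\int_{\S^{d-1}}e^{irx\cdot\theta}g_\pm(r\theta)\,d\sigma(\theta)$ and fix $x$.
The substitutions $\tau=\pm\phi_m(r)$, $|d\tau|=r\,dr/\phi_m(r)$, give
$u(x,t)=\int_\R e^{-it\tau}F(\tau)\,d\tau$, where $F\in L^1(\R,\C^N)$ vanishes on $[-m,m]$ and
\[
F(\pm\phi_m(r))=\phi_m(r)^{1/2}\psi(r)\,r^{d-2}G_\pm(x,r).
\]
Plancherel's identity holds for every $L^1$ function if the value $\infty$ is allowed. Hence
\begin{equation}\label{eq:time}
\int_\R|u(x,t)|^2\,dt=2\pi\sum_\pm\int_0^\infty\psi(r)^2r^{2d-3}|G_\pm(x,r)|^2\,dr .
\end{equation}
By Theorem \ref{thm:harmonics}, for almost every $r$ and every $\rho>0$,
\[
\int_{\S^{d-1}}|G_\pm(\rho\omega,r)|^2\,d\sigma(\omega)
=(r\rho)^{2-d}\sum_{k\in\N}J_{k+d/2-1}(r\rho)^2\int_{\S^{d-1}}|\Pi_kg_\pm(r\theta)|^2\,d\sigma(\theta).
\]
Now put $x=\rho\omega$ in \eqref{eq:time} and integrate against
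$w(\rho)\rho^{d-1}\,d\rho\,d\sigma(\omega)$. Tonelli's theorem and \eqref{eq:lambda} give the result.
\end{proof}

\section{Spherical harmonics and the Dirac symbol}\label{sec:harmonics}

The matrix $\alpha(\theta)=\sum_{j=1}^d\theta_j\gamma_j$ is Hermitian and satisfies $\alpha^2=I$.
Multiplication by $\alpha$ is therefore self-adjoint and unitary on $L^2(\S^{d-1},\C^N)$. For $k,l\in\N$,
define
\[
X_{k,l}:=\{Y\in\cH_k:\ \alpha Y\in\cH_l\}.
\]

\begin{lemma}\label{lem:decomposition}
We have the orthogonal decomposition
\[
L^2(\S^{d-1},\C^N)=\bigoplus_{|k-l|=1}X_{k,l},
\]
and every summand is non-zero.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:decomposition}]
By Theorem \ref{thm:harmonics}(i), $\alpha\cH_k\perp\cH_l$ if $l=k$ or $l>k+1$. Since $\alpha$ is
self-adjoint, the same holds if $l<k-1$. This gives the usual three-term relation
\begin{equation}\label{eq:three-term}
\alpha\cH_k\subset\cH_{k-1}\oplus\cH_{k+1}.
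\end{equation}
Given $Y\in\cH_k$, write $\alpha Y=Z_-+Z_+$ with $Z_\pm\in\cH_{k\pm1}$, so that $Y=\alpha Z_-+\alpha Z_+$.
By \eqref{eq:three-term},
\[
\alpha Z_+\in\cH_k\oplus\cH_{k+2}
\qquad\text{and}\qquad
\alpha Z_+=Y-\alpha Z_-\in\cH_{k-2}\oplus\cH_k .
\]
Thus $\alpha Z_+$ lies in $\cH_k$, and then so does $\alpha Z_-$. This means that
$\alpha Z_\pm\in X_{k,k\pm1}$ (with $Z_-=0$ if $k=0$), so the spaces $X_{k,l}$ with $|k-l|=1$ span a dense
subspace. Two of them with different $k$ are orthogonal. So are two with different $l$, because $\alpha$ is
unitary.

Finally, $(\gamma_1+i\gamma_2)^2=0$, so there is $e\in\C^N\setminus\{0\}$ with $(\gamma_1+i\gamma_2)e=0$.
The polynomial $Y(\xi)=(\xi_1+i\xi_2)^ke$ is harmonic, and
$\Delta(A_0Y)=2\sum_{j=1}^d\gamma_j\partial_jY=0$. Hence $0\ne Y\in X_{k,k+1}$ and
$0\ne\alpha Y\in X_{k+1,k}$.
\end{proof}

\begin{remark}\label{rem:monogenic}
The space $X_{k,k+1}$ is the space of spherical monogenics of degree $k$ in Clifford analysis \cite{DSS1992},
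and it coincides with the recursively defined space $V_k$ of \cite[Lemma 3.3]{Suz2025}. The relation
\eqref{eq:three-term} also appears in \cite[Proposition 3.2]{Suz2025}. These identifications are not used
below.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\beta:=\gamma_{d+1}$, and set
\[
\kappa(r):=\frac{m}{\phi_m(r)}\in[0,1),\qquad
a:=\sqrt{\frac{1+\kappa}2},\qquad b:=\sqrt{\frac{1-\kappa}2},\qquad
W(r\theta):=a(r)\beta+b(r)\alpha(\theta).
\]
This is the Foldy--Wouthuysen matrix in its Hermitian form. Since $\alpha^2=\beta^2=I$ and
$\alpha\beta=-\beta\alpha$, we have
\begin{equation}\label{eq:FW}
W^*=W,\qquad W^2=I,\qquad
W\beta W=(a^2-b^2)\beta+2ab\,\alpha=\frac{m\beta+r\alpha}{\phi_m}=\frac{A_m}{\phi_m}.
\end{equation}
In particular, $u_0\mapsto v:=W\widehat{u_0}$ is a unitary map of $L^2(\R^d,\C^N)$ onto itself. Applying
Lemma \ref{lem:decomposition} on each sphere, we write
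\begin{equation}\label{eq:norm}
v=\sum_{|k-l|=1}v_{k,l},\qquad v_{k,l}(r\,\cdot)\in X_{k,l},\qquad
\|u_0\|_{L^2}^2=\sum_{|k-l|=1}\int_{\R^d}|v_{k,l}|^2\,d\xi .
\end{equation}
Theorem \ref{thm:main} will be read off from the following identity.

\begin{theorem}\label{thm:identity}
Let $\Lambda_{k,l}:=(1+\kappa)\lambda_k+(1-\kappa)\lambda_l$. For every $u_0\in\cD$,
\begin{equation}\label{eq:identity}
\cQ(u_0)=\sum_{|k-l|=1}\int_{\R^d}\Lambda_{k,l}\,|v_{k,l}|^2\,d\xi .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Let $v_\pm:=\frac12(I\pm\beta)v$, so that $\beta v_\pm=\pm v_\pm$. By \eqref{eq:FW},
\[
e^{-itA_m}\widehat{u_0}=We^{-it\phi_m\beta}v=\sum_\pm e^{\mp it\phi_m}g_\pm,
\qquad g_\pm:=Wv_\pm=\pm a\,v_\pm+b\,\alpha v_\pm .
\]
Since $|g_\pm|\le|\widehat{u_0}|$, Proposition \ref{prop:scalar} applies. The projection $\Pi_k$ commutes with
$\beta$, while $\alpha$ anticommutes with it. Thus $\Pi_kv_\pm$ takes values in the eigenspace
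$\{\beta=\pm1\}$, and $\Pi_k\alpha v_\pm$ takes values in the eigenspace $\{\beta=\mp1\}$. These eigenspaces
are orthogonal in $\C^N$, so
\[
\sum_\pm|\Pi_kg_\pm|^2=\sum_\pm\bigl(a^2|\Pi_kv_\pm|^2+b^2|\Pi_k\alpha v_\pm|^2\bigr)
=a^2|\Pi_kv|^2+b^2|\Pi_k\alpha v|^2 .
\]
Proposition \ref{prop:scalar} now gives
\begin{equation}\label{eq:two-terms}
\cQ(u_0)=\sum_{k\in\N}\int_{\R^d}(1+\kappa)\lambda_k|\Pi_kv|^2\,d\xi
+\sum_{l\in\N}\int_{\R^d}(1-\kappa)\lambda_l|\Pi_l\alpha v|^2\,d\xi .
\end{equation}
By the definition of $X_{k,l}$,
\[
\Pi_kv=\sum_{l:\,|k-l|=1}v_{k,l},\qquad \Pi_l\alpha v=\sum_{k:\,|k-l|=1}\alpha v_{k,l}.
\]
Both sums are orthogonal on each sphere, and $|\alpha v_{k,l}|=|v_{k,l}|$. Substituting them into
\eqref{eq:two-terms} yields \eqref{eq:identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\le\kappa<1$, we have
\begin{equation}\label{eq:max}
\tl_k=\max\{\Lambda_{k,k+1},\Lambda_{k+1,k}\},
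\end{equation}
including the points where $\lambda_k$ or $\lambda_{k+1}$ is infinite. Comparing \eqref{eq:identity} with
\eqref{eq:norm} gives $C_{\mathrm D}\le\tl_*$.

Conversely, let $C<\tl_*$. By \eqref{eq:max}, there are $k,l$ with $|k-l|=1$ and a set $E\subset(0,\infty)$
of positive measure on which $\Lambda_{k,l}>C$. After shrinking $E$, we may assume that $r$ and
$\phi_m^{-1/2}\psi$ are bounded on $E$. Take $Y\in X_{k,l}\setminus\{0\}$, which exists by
Lemma \ref{lem:decomposition}, and define $u_0$ by
\begin{equation}\label{eq:test}
v(r\theta)=\mathbf 1_E(r)\,Y(\theta).
\end{equation}
Then $0\ne u_0\in\cD$ and $\cQ(u_0)\ge C\|u_0\|_{L^2}^2$. Therefore $C_{\mathrm D}=\tl_*$.

Suppose now that $\tl_*<\infty$. Both sides of \eqref{eq:identity} are then bounded quadratic forms, so the
identity holds on all of $L^2(\R^d,\C^N)$, and
\[
\tl_*\|u_0\|_{L^2}^2-\cQ(u_0)=\sum_{|k-l|=1}\int_{\R^d}\bigl(\tl_*-\Lambda_{k,l}\bigr)|v_{k,l}|^2\,d\xi .
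\]
Every integrand is non-negative almost everywhere. Put $E_{k,l}:=\{r>0:\Lambda_{k,l}(r)=\tl_*\}$. A non-zero
$u_0$ is then an extremiser if and only if
\begin{equation}\label{eq:extremiser}
v_{k,l}(\xi)=0\quad\text{for almost every $\xi$ with }|\xi|\notin E_{k,l},\quad\text{whenever }|k-l|=1 .
\end{equation}
If every $E_{k,l}$ is a null set, \eqref{eq:extremiser} forces $u_0=0$. If some $E_{k,l}$ is not, then
\eqref{eq:test} gives an extremiser for any bounded $E\subset E_{k,l}$ of positive measure. Finally, by
\eqref{eq:max}, the set $\{r>0:\tl_k(r)=\tl_*\}$ agrees with $E_{k,k+1}\cup E_{k+1,k}$ up to a null set.
This proves the criterion for the existence of extremisers.
\end{proof}

\begin{remark}
Condition \eqref{eq:extremiser} describes all extremisers. It takes the place of the separate support and
eigenspace conditions in \cite[Theorem 4.1]{Suz2025}.
\end{remark}

\begin{remark}
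If $u_0\in\cD$ is radial, then $v_{0,1}=a\beta\widehat{u_0}$, $v_{1,0}=b\alpha\widehat{u_0}$, and all other
components vanish. In this case \eqref{eq:identity} reads
\[
\cQ(u_0)=\int_{\R^d}\bigl((1+\kappa^2)\lambda_0+(1-\kappa^2)\lambda_1\bigr)|\widehat{u_0}|^2\,d\xi ,
\]
which recovers the optimal constant for radial data found by Ikoma and Suzuki \cite{IkS2023}.
\end{remark}

\end{document}
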